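\documentclass[10pt,reqno]{amsart}
\usepackage[letterpaper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\setlist[enumerate]{label=(\roman*)}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Fat}{\mathcal F}
\newcommand{\Jul}{\mathcal J}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Finitely many punctures and Ye's theorem]{Replacing a compact set by finitely many punctures: a short proof of Ye's no-wandering-domain theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
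Ye proved that a transcendental entire function whose singular values are bounded and accumulate only in the Fatou set has no wandering domains. We give a simpler proof. Outside a neighborhood of a compact set, deleting that set raises the hyperbolic metric no more than deleting a suitable finite set does. The theorem then follows from the same Gauss--Bonnet count as for finitely many singular values. No potential theory and no convergence theorem for hyperbolic metrics is needed.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

For a transcendental entire function $f$, write $\Fat(f)$ for the \emph{Fatou set}, where the iterates are locally a normal family, and $\Jul(f)=\C\setminus\Fat(f)$ for the \emph{Julia set}. Both sets are completely invariant. A component of $\Fat(f)$ is \emph{wandering} if no two of its forward images lie in the same component. The \emph{singular set} $S(f)$ is the smallest closed subset of $\C$ containing all critical values and finite asymptotic values, and $S(f)'$ is its derived set. One writes $f\in\mathcal B$ when $S(f)$ is bounded, and $f\in\mathcal S$ when it is finite.

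Sullivan \cite{Sullivan} used quasiconformal deformations to rule out wandering components for rational maps. Eremenko and Lyubich \cite{EL} and Goldberg and Keen \cite{GK} carried his method over to $\mathcal S$. In September 2026, Ye \cite{Ye} reproved these results by counting hyperbolic area in punctured spheres, and obtained the following extension.

\begin{theorem}[Main theorem; Ye {\cite[Theorem~1.2]{Ye}}]\label{thm:main}
Let $f\in\mathcal B$ satisfy $S(f)'\subset\Fat(f)$. Then no component of $\Fat(f)$ is wandering.
\end{theorem}

In Ye's count, each singular value costs at most one unit of area, so the difficulty is that $S(f)$ may be infinite. Ye deals with this by two integral estimates. One bounds the area gained by puncturing a domain of possibly infinite area \cite[Lemma~2.3]{Ye}, and rests on a convergence theorem for hyperbolic metrics \cite[Lemma~2.2]{Ye}. The other bounds the area gained by deleting a compact set \cite[Lemma~4.1]{Ye}. There the logarithm of a ratio of metrics is bounded, extended subharmonically over the punctures, and its distributional Laplacian is tested against a cutoff function.

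The area method has since been extended in \cite{Ye2,PRW,DPU,Lim}. The corresponding estimates of Prochorov, Rempe and Waterman \cite[Theorem~3.1]{PRW} and of Drach, Pardo-Sim\'on and U\v{c}akar \cite[Lemma~2.3]{DPU} also use subharmonic extensions and cutoffs. The paper \cite{PRW} further announces, deferring the proof, that every wandering domain has a limit function in the derived set of the singular values.

Our proof keeps Ye's count and removes the need for the integral estimates. We enclose the singular values in the Fatou set by a fence of finitely many closely spaced punctures. Along the fence, these punctures produce a larger metric than the singular values do. By Ahlfors' lemma the same holds everywhere outside the fence (Lemma~\ref{lem:fence}). So the fence can stand in for the singular values, and areas are only ever measured in finitely punctured planes.

The fence is built from a lower bound for the metric in terms of two punctures. The same bound shows that the area of a wandering component becomes arbitrarily large (Lemma~\ref{lem:large}), so we never have to identify a limiting metric. Finally, backward orbits take the place of repelling cycles, and Montel's theorem takes the place of the density of those cycles.

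\par\addvspace{.85\baselineskip}
\noindent\textbf{Relation to earlier work.}\enspace
The overall strategy and the count leading to \eqref{eq:bound} are Ye's. Gluing metrics by taking a maximum is a classical device of Ahlfors \cite{Ahlfors38} and Heins \cite{Heins}; see \cite[Lemma~4.6]{KR}. Comparison with a twice-punctured plane is also classical \cite{BP}, and appears in \cite[Lemma~2.4]{PRW}. Preimages are used as punctures, in a local setting, in \cite[Lemma~4.2]{PRW}. To our knowledge, the reduction to a finite set in Lemma~\ref{lem:fence} is new in this context. It requires the fence to avoid the Julia set, so it does not replace the estimates used for the bounded-orbit problem in \cite{PRW,DPU}.

Section~\ref{sec:prelim} collects what we need about the hyperbolic metric. Section~\ref{sec:entire} constructs the fence and proves Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

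It is convenient to index metrics by the set that is deleted.

\begin{definition}
Let $A\subset\C$ be closed, with at least two points. We denote by $\lambda_A$ the density of the hyperbolic metric on the components of $\C\setminus A$. Its curvature is $-1$, that is, $\Delta\log\lambda_A=\lambda_A^2$. For holomorphic $g$, put $g^*\lambda_A=(\lambda_A\circ g)|g'|$. For finite $A$ and measurable $V\subset\C$, put
\[
 \alpha_A(V)=\frac1{2\pi}\int_{V\setminus A}\lambda_A^2\dd x\dd y .
\]
\end{definition}

\textbf{Facts.}
\begin{enumerate}[ref=(\roman*)]
\item\label{f:GB} \emph{Gauss--Bonnet} \cite[Theorem~10.4.3]{Beardon}. If $A$ is finite, then $\alpha_A(\C)=|A|-1$.

\item\label{f:SP} \emph{Schwarz--Pick} \cite[Theorem~2.11]{Milnor}. Holomorphic coverings are local hyperbolic isometries, and $A\subset B$ implies $\lambda_A\le\lambda_B$ on $\C\setminus B$. Comparison with a disk gives $\lambda_A(z)\le2/\dist(z,A)$.

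\item\label{f:two} \emph{Two-point bound.} There is an absolute constant $c>0$ such that, for distinct $a,b\in A$,
\begin{equation}\label{eq:two}
 \lambda_A(z)\ge\frac{c}{|b-a|}
 \qquad\text{if }z\notin A\text{ and }|z-a|\le2|b-a|.
\end{equation}
Indeed, $\lambda_{\{0,1\}}$ is positive and continuous, and tends to infinity at $0$ and $1$ \cite[Chapter~1]{Ahlfors73}. So it has a lower bound $c>0$ on $|w|\le2$. Now use $\lambda_A\ge\lambda_{\{a,b\}}$ and the coordinate $w=(z-a)/(b-a)$.

\item\label{f:A} \emph{Ahlfors' lemma} \cite{Ahlfors38}. If a function $\sigma$ on $\C\setminus A$ is, near each point, the maximum of finitely many smooth positive densities of curvature $-1$, then $\sigma\le\lambda_A$.

We recall the proof. Pull $\sigma$ back to $\D$ by a universal covering, and let $\mu_r=2r/(r^2-|z|^2)$ with $r<1$. The ratio $\sigma/\mu_r$ attains its maximum on $|z|<r$ at some $z_0$. Let $\tau$ be a smooth density realizing the maximum that defines $\sigma$ at $z_0$. Then $0\ge\Delta\log(\tau/\mu_r)=\sigma^2-\mu_r^2$ at $z_0$. Hence $\sigma\le\mu_r$ on $|z|<r$, and we let $r\to1$.
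\end{enumerate}

The two-point bound already forces simply connected domains to have large area.

\begin{lemma}\label{lem:large}
Let $U\subsetneq\C$ be a simply connected domain. Let $P_1\subset P_2\subset\cdots$ be finite subsets of $\C\setminus U$ with $|P_1|\ge2$ and $\partial U\subset\overline{\bigcup_jP_j}$. Then $\alpha_{P_j}(U)\to\infty$.
\end{lemma}

\begin{proof}
Take an open disk $D\subset U$ whose boundary contains a point $a\in\partial U$. For $z\in D$, the circle through $z$ centered at $a$ winds around $a\notin U$. It therefore leaves $U$, and contains a point $b\in\partial U$. Applying \eqref{eq:two} to points $a_j,b_j\in P_j$ tending to $a,b$ gives
\[
 \liminf_{j\to\infty}\lambda_{P_j}(z)\ge\frac{c}{|b-a|}=\frac{c}{|z-a|}.
\]
Since $D$ contains a sector with vertex $a$, we have $\int_D|z-a|^{-2}\dd x\dd y=\infty$. Fatou's lemma finishes the proof.
\end{proof}

\section{\texorpdfstring{Functions in $\mathcal B$ whose singular values accumulate in $\Fat(f)$}{Functions in class B whose singular values accumulate in the Fatou set}}\label{sec:entire}

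The next lemma trades a compact set $K$ for a finite set $\Sigma$. What matters is that $\Sigma$ does not depend on the other punctures $F$.

\begin{lemma}\label{lem:fence}
Let $K$ be a compact subset of an open set $N\subset\C$. There is a finite set $\Sigma\subset N$ such that, for every finite $F\subset\C\setminus N$ with $|F|\ge2$,
\[
 \lambda_{F\cup K}\le\lambda_{F\cup\Sigma}
 \qquad\text{on }\C\setminus(N\cup F).
\]
\end{lemma}

\begin{proof}
We may assume $K\ne\varnothing$. Choose $\delta>0$ such that $\dist(z,K)\ge2\delta$ for all $z\notin N$, and let
\[
 \Gamma=\{z:\dist(z,K)=\delta\}.
\]
Fix $0<\varepsilon<\min(\delta,c\delta/2)$. Cover the compact set $\Gamma$ by finitely many disks of radius $\varepsilon$ with centers $a_i\in\Gamma$. Let $\Sigma\subset N$ consist of the points $a_i$ and $a_i+\varepsilon$.

Every point of $\Gamma$ has distance at least $\delta$ from $F\cup K$. So Facts~\ref{f:SP} and~\ref{f:two} give
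\begin{equation}\label{eq:fence}
 \lambda_{F\cup K}\le\frac2\delta<\frac c\varepsilon\le\lambda_{F\cup\Sigma}
 \qquad\text{on }\Gamma\setminus\Sigma.
\end{equation}
For $z\notin F\cup\Sigma$, define
\[
 \sigma(z)=
 \begin{cases}
 \max\bigl(\lambda_{F\cup K}(z),\lambda_{F\cup\Sigma}(z)\bigr)
   &\text{if }\dist(z,K)>\delta,\\
 \lambda_{F\cup\Sigma}(z)&\text{if }\dist(z,K)\le\delta.
 \end{cases}
\]
By \eqref{eq:fence} and continuity, $\sigma=\lambda_{F\cup\Sigma}$ near each point of $\Gamma\setminus\Sigma$. Thus Fact~\ref{f:A} applies, and $\sigma\le\lambda_{F\cup\Sigma}$. Outside $N$ this is the required inequality.
\end{proof}

As in \cite{Ye}, we use two standard properties of entire functions. First, $f$ is a covering over every domain disjoint from $S(f)$ \cite[Section~3.2]{Sixsmith}. Second, all Fatou components of a function in $\mathcal B$ are simply connected \cite[Proposition~3]{EL}.

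\begin{proof}[Proof of Theorem~\ref{thm:main}]
By hypothesis, every point of $E=S(f)\cap\Jul(f)$ is isolated in the compact set $S(f)$. Hence $E$ is finite and $K=S(f)\setminus E$ is a compact subset of $\Fat(f)$. Let $N$ be the union of the finitely many Fatou components that meet $K$, and take $\Sigma$ from Lemma~\ref{lem:fence}.

Assume that $U_0,U_1,\dots$ are distinct Fatou components with $f(U_n)\subset U_{n+1}$. Starting later in the sequence, we may assume that they all miss $N$, and therefore miss $S(f)$. Then $f$ is a covering over the simply connected domain $U_{n+1}$, so it is injective on the connected set $U_n$. Thus $f$ maps $W=\bigcup_{n\ge0}U_n$ injectively into $W_1=W\setminus U_0$.

Let $P\subset\Jul(f)$ be any finite set with $|P|\ge2$, and put
\[
 F=P\cup f(P)\cup E\subset\Jul(f),\qquad Q=F\cup\Sigma .
\]
The closed set $F\cup K$ contains both $f(P)$ and $S(f)$, and $f(W)$ misses $N\cup F$. By Fact~\ref{f:SP} and Lemma~\ref{lem:fence},
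\[
 \lambda_P\le\lambda_{f^{-1}(F\cup K)}=f^*\lambda_{F\cup K}\le f^*\lambda_Q
 \qquad\text{on }W.
\]
Squaring and integrating, and using injectivity, we obtain the first of the inequalities
\[
 \alpha_P(W)\le\alpha_Q(W_1),\qquad
 \alpha_P(\C\setminus W_1)\le\alpha_Q(\C\setminus W_1).
\]
The second holds because $P\subset Q$. Their sum reads $\alpha_P(\C)+\alpha_P(U_0)\le\alpha_Q(\C)$. By Fact~\ref{f:GB},
\begin{equation}\label{eq:bound}
 \alpha_P(U_0)\le|Q|-|P|\le|f(P)\setminus P|+|E|+|\Sigma|.
\end{equation}

It remains to choose $P$. Since $\Jul(f)$ disconnects the plane, it contains a two-point set $T$. The countable set $\bigcup_{n\ge0}f^{-n}(T)\subset\Jul(f)$ is dense in $\Jul(f)$ by Montel's theorem, because the iterates omit $T$ on any open set that misses it. Enumerate this set. Let $P_j$ consist of $T$ and the orbits of the first $j$ points, each followed until it first reaches $T$. Then $P_j$ is finite and $f(P_j)\setminus P_j\subset f(T)$, so \eqref{eq:bound} gives
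\[
 \alpha_{P_j}(U_0)\le2+|E|+|\Sigma|\qquad\text{for all }j.
\]
Since $\partial U_0\subset\Jul(f)=\overline{\bigcup_jP_j}$, this contradicts Lemma~\ref{lem:large}.
\end{proof}

\begin{corollary}[Eremenko--Lyubich \cite{EL}; Goldberg--Keen \cite{GK}]
If $f\in\mathcal S$, then no component of $\Fat(f)$ is wandering.
\end{corollary}

\begin{proof}
A finite set is bounded and has no accumulation points, so Theorem~\ref{thm:main} applies.
\end{proof}

\end{document}
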